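\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mvb}{\textsc{Minimum Vertex Bisection}}
\newcommand{\mpu}{\textsc{Minimum $p$-Union}}

\title{Minimum Vertex Bisection is Tractable\\ without Large Clique Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\mvb{} asks for a smallest vertex set whose removal splits a graph into two non-adjacent parts of equal size. Unlike the edge version, it is W[1]-hard and believed to be hard to approximate within a polynomial factor. We show that large clique subdivisions are the only cause of both differences. On an $n$-vertex graph with no subdivision of $K_h$, we approximate the problem with exact balance within $(h\log n)^{\Oh(1)}$, in time polynomial in both $n$ and $h$. For fixed $h$ we obtain the ratio $\Oh(\log n)$, and an exact algorithm that is fixed parameter tractable in the size of the separator.

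The approximation algorithms rest on an analogue of R\"acke's decomposition theorem for vertex cuts. For fixed $h$ and polynomially bounded vertex costs, all vertex cuts are approximated within $\Oh(\log n)$ by an average of instances of constant treewidth. The proof does not use the structure theory of graph minors. It also yields $\Oh(\log n)$-competitive oblivious routing for vertex congestion, with no bound on the degrees.
\end{abstract}

\section{Introduction}

An instance of \mvb{} is a graph $G$ on $n$ vertices. A solution is a partition of $V(G)$ into $A$, $S$ and $B$ with $|A|=|B|$ and no edge between $A$ and $B$, and we wish to minimize $|S|$.

Much is known about the edge version, \textsc{Minimum Bisection}. R\"acke~\cite{racke} gave an $\Oh(\log n)$-approximation. Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{clpps} proved it fixed parameter tractable in the cut size $k$, and the running time has since been reduced to $2^{\Oh(k)}n^{\Oh(1)}$~\cite{lean,kumabe,akw}. Neither result is expected to extend to vertex cuts. The vertex version is W[1]-hard~\cite{marx}, and conditional lower bounds on its approximability are polynomial in $n$~\cite{rss}.

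The hard instances encode covering problems in bipartite incidence graphs, and they contain subdivisions of large cliques. We prove that this is unavoidable.

\begin{theorem}\label{thm:approx}
On graphs that contain no subdivision of $K_h$, \mvb{} can be approximated deterministically
\begin{enumerate}[(a)]
\item within $h^{\Oh(h)}\log n$ in time $2^{\Oh(h)}n^{\Oh(1)}$, and
\item within $h^{\Oh(1)}\log^6 n$ in time $n^{\Oh(1)}$, without knowledge of $h$.
\end{enumerate}
\end{theorem}

The balance is exact, and all hidden constants are absolute. The theorem covers planar graphs, all proper minor-closed classes, and graphs of bounded degree. It extends to arbitrary vertex costs, to any prescribed size of one side, and to hypergraph cuts (Theorem~\ref{thm:hyper}). The same restriction removes the parameterized hardness.

\begin{theorem}\label{thm:fpt}
On graphs that contain no subdivision of $K_h$, one can decide in time $f(k,h)\,n^{\Oh(1)}$ whether there is a vertex bisection with $|S|\le k$.
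\end{theorem}

For the weighted problem these results reach as far as one can expect. On a subgraph-closed class in which subdivisions of all cliques can be constructed efficiently, the problem is W[1]-hard and at least as hard to approximate as \mpu{} (Proposition~\ref{prop:hard}). Under the conjectured hardness of the latter problem~\cite{cdm}, the factor $h^{\Oh(1)}$ in Theorem~\ref{thm:approx}(b) cannot be replaced by $h^{o(1)}$ in the weighted setting. We do not improve the ratio for the edge version, nor the worst-case ratio for the vertex version as a function of $n$ alone.

\bigskip\noindent
{\bf Our methods.}
It is convenient to view vertex cuts as cuts in a hypergraph. We call its elements \emph{points} and its hyperedges \emph{nets}. For a set $X$ of points, $\cut(X)$ is the total cost of the nets that meet both $X$ and its complement. Our main tool is the following decomposition theorem.

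\begin{theorem}\label{thm:dec}
Let $H$ be a hypergraph of size $n$, with positive integer costs bounded by $n^{\Oh(1)}$, whose incidence graph contains no subdivision of $K_h$. In polynomial time one can compute hypergraphs $M_1,\dots,M_\tau$, each containing the points of $H$ and having an incidence graph of treewidth $\Oh(h)$, such that for every set $X$ of points of $H$,
\[
\cut(X)\le M_j(X)\quad\text{for all }j,
\qquad
\frac1\tau\sum_{j} M_j(X)\le h^{\Oh(h)}\log n\cdot\cut(X).
\]
Here $M_j(X)$ is the least cost of a cut in $M_j$ that separates $X$ from the other points of $H$.
\end{theorem}

R\"acke builds a tree from a hierarchy of clusters and makes every cluster pay for its whole boundary. An edge lies on the boundary of at most two clusters of one level, so this is affordable. A net may lie on the boundary of very many clusters, although a cut pays for it only once.

We let every cluster \emph{keep} fewer than $h$ of its boundary nets and pay only for the others. Kept nets remain nets in $M_j$, so their cost is still shared. A counting argument shows that the choice can be made so that each net is paid for by only $\Oh(h^5)$ clusters of each level. A second argument splits the kept nets into few copies so that they fit into a tree decomposition of small width.

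Part (a) of Theorem~\ref{thm:approx} then follows by dynamic programming. For part (b) we cannot afford a table that is exponential in the width. We construct a decomposition of small depth, and show that one may restrict attention to solutions that buy all nets below a threshold which decreases along the tree. Such solutions have polynomially many states.

\bigskip\noindent
{\bf Related work on balanced separations.}
If the balance may be violated by a constant fraction of $n$, vertex separators are tractable in all graphs. Feige, Hajiaghayi and Lee~\cite{fhl} gave an $\Oh(\sqrt{\log n})$-approximation, and Feige and Mahdian~\cite{fm} gave a parameterized algorithm. For exact balance, van Bevern et al.~\cite{bevern} solved the case in which the separator leaves a constant number of components. R\"acke, Schwartz and Stotz~\cite{rss} obtained ratios of order $\sqrt n$, up to logarithmic factors, for unweighted vertex bisection and for hypergraph bisection. They also showed that trees approximate vertex cuts in general graphs only within polynomial factors. On graphs of bounded degree, vertex bisection is the edge problem up to a constant factor. We know of no earlier polylogarithmic approximation for all classes excluding a topological minor.

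\bigskip\noindent
{\bf Related work on graph decompositions.}
The outer layer of our construction is R\"acke's~\cite{racke}: multiplicative weights reduce the approximation of cuts to a metric problem, which is handled by the random partitions of~\cite{ckr,frt}. Lowering treewidth by making few copies of each vertex is also the idea of clan embeddings of metrics~\cite{clan}. One step in Lemma~\ref{lem:sparse}, which counts connected sets with many neighbours by turning each into an edge, is standard in kernelization~\cite{kim,gajarsky}. Grohe and Marx~\cite{gm} described the structure of graphs excluding a topological minor, but we do not need their theorem.

Theorem~\ref{thm:fpt} is a short application of the unbreakable decomposition of~\cite{clpps}. It uses the sparsity of torsos in the same way as the model checking algorithm for separator logic~\cite{psstv}, a logic that cannot express balance. Our main contribution is Theorem~\ref{thm:dec}, together with the variant behind Theorem~\ref{thm:approx}(b).

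\bigskip\noindent
{\bf Organisation of the paper.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:dec} constructs the decomposition, and Section~\ref{sec:bis} derives the approximation algorithms. The parameterized algorithm and the hardness result are in Section~\ref{sec:fpt}. Section~\ref{sec:routing} treats oblivious routing, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelims}

Throughout, $h\ge4$. A graph is \emph{$h$-free} if it has no subdivision of $K_h$ as a subgraph. Topological minors of an $h$-free graph are $h$-free. We use one extremal fact.

\begin{lemma}[\cite{bt,ks}]\label{lem:density}
There is an integer $\delta=\Oh(h^2)$ such that every simple $h$-free graph $F$ has at most $\delta|V(F)|$ edges.
\end{lemma}

In a hypergraph, every net $e$ has at least two points and a non-negative \emph{cost} $c(e)$. Every point $p$ has a non-negative integer \emph{size} $\mu(p)$. We let $n$ bound the number of points, the number of nets and the total size. The \emph{incidence graph} joins each net to its points, and the hypergraph is $h$-free if this graph is. We may assume $h=\Oh(n)$. We identify a set $X$ of points with the colouring in which $X$ is black and the other points are white.

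\begin{definition}[\bf vertex cut function]
Let $G$ be a graph with vertex costs. For $X\subseteq V(G)$, let $\kappa(X)$ be the least cost of a vertex set $S$ that covers all edges between $X$ and $V(G)\setminus X$.
\end{definition}

\begin{lemma}\label{lem:translate}
For every $h$-free graph $G$ there is an $h$-free hypergraph $H_G$ with point set $V(G)\cup E(G)$ such that $\kappa(X)=\min_{Y\subseteq E(G)}\cut(X\cup Y)$ for all $X\subseteq V(G)$.
\end{lemma}
\begin{proof}
For every non-isolated vertex $v$ create a net of cost $c(v)$, consisting of $v$ and its incident edges. The incidence graph arises from $G$ by subdividing edges and adding pendant vertices, so it is $h$-free. If the ends of an edge have different colours, then one of their nets is cut. Conversely, given a cover $S$, colour each edge like an end outside $S$, if it has one. Then only the nets of vertices of $S$ can be cut.
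\end{proof}

In a rooted forest, every node counts as its own descendant. Our approximating hypergraphs have the following form.

\begin{definition}[\bf tree model]
A \emph{tree model} $M$ of a hypergraph $H$ consists of
\begin{itemize}
\item a rooted forest $T$ whose leaves are the points of $H$;
\item a set of \emph{main} nodes of $T$, which includes all leaves and roots;
\item a family of \emph{pieces}, which are sets of main nodes with positive integer costs.
\end{itemize}
Each piece has a \emph{site}, a non-root node of $T$. The nearest main proper ancestor of the site belongs to the piece and is called its \emph{anchor}. All other members of the piece are descendants of the site.

For a set $X$ of points, $M(X)$ is the least total cost of the bichromatic pieces, over all colourings of the main nodes in which the set of black leaves is $X$.
\end{definition}

The \emph{depth} of $M$ is the largest number of nodes on a path from a root to a leaf, and its \emph{height} is the largest number of main nodes on such a path. The model has \emph{width} at most $w$ if every node is the site of at most $w$ pieces, and the incidence graph of main nodes and pieces comes with a tree decomposition of width at most $w$.

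Finally, we recall the multiplicative weights argument in the form we need.

\begin{lemma}\label{lem:mw}
Let all costs be positive integers, and let $\alpha,\Lambda\ge1$. Suppose that for every positive length function $\ell$ on the nets, an oracle returns a function $\load$ from the nets to $[0,\Lambda]$ with
\[
\sum_f \ell(f)\,\load(f)\le\alpha\sum_f\ell(f)\,c(f).
\]
Then $\tau=\lceil\Lambda\log_2 n\rceil$ calls produce functions whose average is at most $3\alpha\,c(f)$ on every net $f$.
\end{lemma}
\begin{proof}
Start with $y(f)=1$ for all $f$. In round $j$, call the oracle with $\ell=y/c$ and multiply $y(f)$ by $1+\load_j(f)/(\Lambda c(f))$. In each round $\sum_f y(f)$ grows by a factor of at most $1+\alpha/\Lambda$. Since $2^x\le1+x$ on $[0,1]$, for every $f$ we get
\[
\sum_j\frac{\load_j(f)}{\Lambda c(f)}\le\log_2n+\frac{2\alpha\tau}{\Lambda}.
\]
Multiplying by $\Lambda c(f)/\tau$ proves the lemma.
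\end{proof}

\section{Decomposition}\label{sec:dec}

We prove the following statement. Its variant (a) contains Theorem~\ref{thm:dec}.

\begin{theorem}\label{thm:main}
Let $H$ be an $h$-free hypergraph with integer costs between $1$ and $U$, and let $N=nU$. In time $N^{\Oh(1)}$ one can compute tree models $M_1,\dots,M_\tau$ of height $\Oh(\log N)$ such that for every set $X$ of points,
\[
\cut(X)\le M_j(X)\quad\text{for all }j,\qquad \frac1\tau\sum_jM_j(X)\le\alpha\cdot\cut(X).
\]
One can achieve either of the following:
\begin{enumerate}[(a)]
\item $\alpha=h^{\Oh(h)}\log N$ and width $\Oh(h)$;
\item $\alpha=h^{\Oh(1)}\log^2N$, width $h^{\Oh(1)}$ and depth $h^{\Oh(1)}\log^2N$.
\end{enumerate}
\end{theorem}

\subsection{Proof overview}

By Lemma~\ref{lem:mw}, it suffices to build one model that is cheap with respect to given lengths of the nets. The main nodes of the model are clusters of geometrically growing diameters. Each net is replaced by a connected family of pieces, which makes the model dominate all cuts. Putting a cluster into a piece costs about the diameter of the cluster. We therefore need the pieces of one net to use few clusters of each level.

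Section~\ref{ssec:sparse} proves the counting lemma that makes this possible. Section~\ref{ssec:local} shows how to arrange the children of one cluster in a tree of small width. Section~\ref{ssec:levels} constructs the clusters, and Section~\ref{ssec:model} assembles the model.

\subsection{Blobs and lists}\label{ssec:sparse}

\begin{definition}[\bf list system]
A \emph{list system} in a graph $G$ consists of a set $Z\subseteq V(G)$, a family $\mathcal B$ of disjoint connected subsets of $V(G)\setminus Z$, called \emph{blobs}, and a \emph{list} $K(B)\subseteq Z\cap N_G(B)$ for every blob $B$. It is \emph{short} if every list has fewer than $h$ elements. Its \emph{pair graph} has vertex set $Z$, and two vertices are adjacent if some list contains both.
\end{definition}

From now on, let
\[
g=h^2\delta=\Oh(h^4),\qquad r=h\delta(\delta+1)=\Oh(h^5).
\]

\begin{lemma}\label{lem:pair}
For a short list system in an $h$-free graph $G$, every subgraph of the pair graph has average degree at most $g$.
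\end{lemma}
\begin{proof}
Let $Z'\subseteq Z$. Number the pairs of elements of each set $K(B)\cap Z'$. Fix $j$, and join the $j$-th pair of every list by a path through its blob, skipping repeated pairs. These paths are internally disjoint, so by Lemma~\ref{lem:density} there are at most $\delta|Z'|$ of them. There are fewer than $h^2/2$ values of $j$.
\end{proof}

Contracting the blobs may create large clique subdivisions, so Lemma~\ref{lem:density} does not directly bound the total length of the lists. Such a bound nevertheless holds.

\begin{lemma}\label{lem:sparse}
Every list system in an $h$-free graph $G$ satisfies
\[
\sum_{B\in\mathcal B}|K(B)|\le(h-1)|\mathcal B|+r|Z|.
\]
\end{lemma}
\begin{proof}
Take a rooted spanning tree of each blob $B$. For every $z\in K(B)$, attach a new leaf, called a \emph{mark}, to a neighbour of $z$ in $B$. While the tree has at least $h$ marks, take a deepest node whose subtree has at least $h$ marks and cut off this subtree. Call it a \emph{chunk}. At most $h-1$ marks of each blob remain outside chunks. Without their marks, the chunks are disjoint connected subsets of $V(G)\setminus Z$. The marks of one chunk stand for distinct vertices of $Z$.

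We first count the chunks. Process them one at a time while building a simple graph $F$ on $Z$. For the current chunk, choose two of its marked vertices that are not yet adjacent in $F$. Make them adjacent, and realize the new edge by a path through the chunk. At all times $F$ is a topological minor of $G$. Hence $F$ has no clique on $h$ vertices, and the required pair always exists. By Lemma~\ref{lem:density}, there are at most $\delta|Z|$ chunks.

Now consider a chunk with $a$ marks. Each child of its root has fewer than $h$ marks in its subtree. So there are at least $a/h$ internally disjoint paths in the chunk from the root to distinct vertices of $Z$. Over all chunks, these paths form a subdivision of a simple bipartite graph between the roots and $Z$. That graph has at most $(\delta+1)|Z|$ vertices, and hence at most $\delta(\delta+1)|Z|$ edges. The chunks therefore contain at most $r|Z|$ marks in total.
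\end{proof}

\begin{lemma}\label{lem:trim}
Given a list system in an $h$-free graph, one can make it short in polynomial time by deleting each $z\in Z$ from at most $r$ lists.
\end{lemma}
\begin{proof}
We assign every pair $(B,z)$ with $z\in K(B)$ either to $B$, which has capacity $h-1$, or to $z$, which has capacity $r$. Any set of such pairs is itself a list system, on the blobs and vertices that occur in it. So Lemma~\ref{lem:sparse} is Hall's condition for this assignment, which can be found by a flow computation. Delete the pairs assigned to vertices of $Z$.
\end{proof}

\subsection{Local decomposition}\label{ssec:local}

A short list system can still have large treewidth. The next lemma replaces every vertex of $Z$ by a few copies, called strands, that can be laid out along a tree.

\begin{lemma}\label{lem:local}
Consider a short list system in an $h$-free graph, with $|Z|\le n$. In polynomial time one can compute a rooted tree of depth at most $d$, whose leaves are the blobs and whose root is not a leaf, together with at most $\rho$ disjoint subtrees for each $z\in Z$, called the \emph{strands} of $z$, such that:
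\begin{enumerate}[(i)]
\item the strands of $z$ together contain exactly those leaves that have $z$ in their lists;
\item every node lies in at most $w$ strands, and the root lies in none.
\end{enumerate}
One can achieve either of the following:
\begin{enumerate}[(a)]
\item $\rho=h^{\Oh(h)}$, $w=h$ and $d=h+1$;
\item $\rho=\Oh(rg\log n)$, $w=2g+1$ and $d=\Oh(g\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:pair}, we can order $Z$ so that every vertex has at most $g$ earlier neighbours in the pair graph. Write each list in this order and form the tree of all prefixes of these sequences, rooted at the empty prefix. Attach each blob as a leaf below its full list. For every prefix ending in $z$, the whole subtree rooted at that prefix is a strand of $z$.

A prefix ending in $z$ consists of $z$ and fewer than $h$ of its earlier neighbours. Thus $z$ has at most $(g+1)^h$ strands. The other properties are immediate.

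\medskip
(b) We build the tree from the leaves, in rounds. We maintain a short list system whose blobs are the roots of the trees built so far.

At the start of a round, by Lemma~\ref{lem:pair}, at least half of the vertices of the pair graph have degree at most $2g$. Choose greedily an independent set $I$ of such vertices with $|I|\ge|Z|/(4g+2)$. Every list contains at most one vertex of $I$. The round has two steps.
\begin{enumerate}[1.]
\item For each $z\in I$ that occurs in some list, merge $z$ and all blobs that list it into a new blob. This blob is connected, and it becomes the parent of the merged blobs. Its list is the union of their lists with $z$ removed. Then remove $I$ from $Z$.
\item Make the list system short again using Lemma~\ref{lem:trim}.
\end{enumerate}
After $\Oh(g\log n)$ rounds $Z$ is empty. We then attach the remaining blobs to a new root.

Say that a tree edge \emph{carries} $z$ if $z$ was in the list of its lower end when the edge was created. The strands of $z$ are the components of the forest formed by these edges and by the leaves that listed $z$ initially. This gives (i).

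At the top node of each strand, $z$ was removed from a list. This happens at most once in step~1, and at most $r$ times per round in step~2, which bounds $\rho$. The node created for $z\in I$ lies only in strands of $z$ and of its at most $2g$ neighbours in the pair graph of that round. A leaf lies in fewer than $h$ strands. This gives (ii).
\end{proof}

\subsection{Levels of nets}\label{ssec:levels}

Let $\ell$ be a positive length function on the nets, and write $W=\sum_ec(e)\ell(e)$. Adding $W/N$ to every length at most doubles $W$, and any upper bound on $\sum_f\ell(f)\load(f)$ for the new lengths also holds for the old ones. After this step and rescaling, we may assume that $1\le\ell(e)\le N+1$ for all $e$.

The length of a path in the incidence graph is the total length of its nets. This defines a distance $\dist$ between points. The next lemma is the construction of Fakcharoenphol, Rao and Talwar~\cite{frt}, applied to nets in place of edges.

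\begin{lemma}\label{lem:levels}
In polynomial time one can assign to each net a level $\lambda(e)\in\{1,\dots,L\}$, where $L=\Oh(\log N)$, so that:
\begin{enumerate}[(i)]
\item points connected through nets of level at most $i$ are at distance less than $2^i$;
\item $\sum_ec(e)\,2^{\lambda(e)}=\Oh(W\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $L$ so that $2^{L-2}$ exceeds all finite distances. Pick $\beta\in[1,2)$ and an order of the points, uniformly and independently, and put $R_i=\beta2^{i-2}$. For $0\le i\le L$, the \emph{$i$-centre} of a point is the first point within distance $R_i$ of it. A net is \emph{split} at $i$ if its points do not all have the same $i$-centre. Every net is split at $0$ and none is split at $L$. Let $\lambda(e)$ be one more than the largest $i$ at which $e$ is split. Points connected through nets of level at most $i$ have the same $i$-centre, which gives (i).

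Fix a net $e$. Let $\mathcal E_{e,i}$ be the event that the first point within distance $R_i$ of some point of $e$ is not within distance $R_i$ of all points of $e$. If $e$ is split at $i$, then $\mathcal E_{e,i}$ occurs.

List the points as $p_1,p_2,\dots$ by increasing distance from $e$. If $p_j$ is the point responsible for $\mathcal E_{e,i}$, then
\[
\dist(p_j,e)\le R_i<\dist(p_j,e)+\ell(e),
\]
and $p_j$ precedes $p_1,\dots,p_{j-1}$ in the random order. The second event has probability $1/j$ and is independent of the first. The radius $R_i$ has density $2^{2-i}$ on $[2^{i-2},2^{i-1})$, and these intervals are disjoint. Hence
\[
\sum_i2^i\Pr[\mathcal E_{e,i}]\le\sum_j\frac{4\ell(e)}{j}=\Oh(\ell(e)\log n).
\]
The sum in (ii) is at most $2\Phi$, where $\Phi=\sum_{e,i}c(e)2^i\,\mathbf 1[\mathcal E_{e,i}]$, so (ii) holds in expectation.

To remove the randomness, try the polynomially many values of $\beta$ that give different balls. For each, fix the order one point at a time by the method of conditional expectations applied to $\Phi$. Given a prefix of the order, either $\mathcal E_{e,i}$ is already decided, or the relevant first point is uniform among the points within distance $R_i$ of $e$. So the conditional expectations can be computed.
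\end{proof}

\subsection{Constructing a model}\label{ssec:model}

Fix lengths and levels as above, and fix one of the two variants of Lemma~\ref{lem:local}, with parameters $\rho$, $w$ and $d$.

\medskip\noindent
{\bf The forest.}
For $0\le i\le L$, the \emph{clusters of level $i$} are the point sets of the components formed by the nets of level at most $i$. Clusters of different levels are regarded as distinct, and those of level $0$ are the points. Inclusion between consecutive levels makes the clusters a rooted forest. The words \emph{parent} and \emph{child}, applied to clusters, refer to this forest.

For a cluster $C$ of level $i$, let $\partial C$ be the set of nets of level greater than $i$ that meet $C$. The \emph{body} of $C$ consists of its points and of its nets of level at most $i$. The \emph{home} of a net $e$ is the cluster of level $\lambda(e)$ that contains it.

On each level, the bodies with the lists $\partial C$ form a list system in the incidence graph. Lemma~\ref{lem:trim} gives sets $K(C)\subseteq\partial C$. We say that $C$ \emph{keeps} the nets of $K(C)$ and \emph{drops} the other nets of $\partial C$. Thus
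\begin{equation}\label{eq:keep}
\begin{gathered}
\text{every cluster keeps fewer than $h$ nets, and}\\
\text{every net is dropped by at most $r$ clusters of each level.}
\end{gathered}
\end{equation}
For every cluster $P$ of positive level, apply Lemma~\ref{lem:local} to the bodies of its children $C$, with the lists $K(C)\setminus K(P)$. Call the resulting tree $T_P$. Identify its root with $P$ and its leaves with the children of $P$. The union of these trees is the forest $T$ of our model, and the clusters are its main nodes. The height is $L+1$ and the depth is $\Oh(dL)$.

\medskip\noindent
{\bf The pieces.}
A net $e$ gives rise to pieces of two kinds, each of cost $c(e)$.
\begin{itemize}
\item If a cluster $C$ with parent $P$ drops $e$, we add the \emph{link} $\{C,P\}$, with site $C$.
\item For each strand $F$ of $e$ in a tree $T_P$, we add a \emph{strand piece} with anchor $P$, whose site is the top node of $F$. To find its other members, start at the children of $P$ that lie in $F$, and descend in all possible ways through clusters that keep $e$. A visited cluster becomes a member if it is a point or has a child that drops $e$.
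\end{itemize}
Links with the same site are merged into one piece by adding their costs. This does not change the cost of any colouring, so we treat them as separate except when we bound the width. Call the resulting model $M$.

\begin{claim}\label{cl:dom}
$M(X)\ge\cut(X)$ for every set $X$ of points.
\end{claim}
\begin{proof}
It suffices to show that $e$ is monochromatic whenever all its pieces are. Call a cluster \emph{relevant} if it is a point of $e$, drops $e$, has a child that drops $e$, or is the home of $e$. We show that every relevant cluster $C$ other than the home shares a piece of $e$ with a relevant cluster of higher level. It follows that all points of $e$ have the colour of the home.

We have $e\in\partial C$. If $C$ drops $e$, use the link to its parent. Otherwise $C$ keeps $e$, and it is a point or has a child that drops $e$. Let $P$ be the first cluster above $C$ that does not keep $e$. Then $P$ drops $e$ or is its home, so $P$ is relevant. The child $C'$ of $P$ on the way to $C$ has $e\in K(C')\setminus K(P)$, so it lies in a strand of $e$ in $T_P$. The piece of this strand contains $C$ and $P$.
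\end{proof}

\begin{claim}\label{cl:width}
$M$ has width at most $w+h+1$.
\end{claim}
\begin{proof}
A node is the site of at most $w$ strand pieces and one merged link. Define the \emph{span} of a piece as the union of the paths in $T$ from its site to its members other than the anchor. For a node $t$, let the bag of $t$ contain $t$ itself if it is main, the nearest main proper ancestor $P$ of $t$ if there is one, and all pieces whose spans contain $t$.

Every main node and every piece occurs in a connected set of bags. A piece meets its anchor in the bag of its site, and it meets any other member in the bag of that member. So, after joining the roots arbitrarily, we have a tree decomposition.

A piece in the bag of $t$ is of one of three kinds. It may be the merged link with site $t$. It may come from one of the at most $w$ strands of $T_P$ that contain $t$. Otherwise it is a strand piece whose span passes through $P$. In this last case $P$ keeps the net of the piece, and each kept net has only one such piece. By~\eqref{eq:keep}, the bag has at most $2+1+w+(h-1)$ elements.
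\end{proof}

For the upper bound, choose a point $\rep(C)\in C$ for every cluster $C$. Let $Q$ be a piece of a net $e$. Every member $C$ of $Q$ meets $e$, and we fix a shortest path from $\rep(C)$ to a point of $C\cap e$. Let $\Gamma(Q)$ consist of $e$ and all nets on these paths. Define
\[
\load(f)=\sum_{Q:\ f\in\Gamma(Q)}c(Q).
\]

\begin{claim}\label{cl:load}
For every set $X$ of points, $M(X)$ is at most the total load of the nets cut by $X$. Moreover,
\[
\sum_f\ell(f)\,\load(f)=\Oh(r\rho\log N)\cdot W.
\]
\end{claim}
\begin{proof}
Give each cluster $C$ the colour of $\rep(C)$. If no net of $\Gamma(Q)$ is cut, then $Q$ is monochromatic. This proves the first statement.

For the second, fix a net $e$ and a level $i\ge1$. We count the pairs $(Q,C)$ in which $Q$ is a piece of $e$ and $C\in Q$ has level $i$. There are none if $i>\lambda(e)$. Otherwise, by~\eqref{eq:keep}:
\begin{itemize}
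\item links account for at most $2r$ pairs;
\item the anchor of a strand piece drops $e$ or is its home, and it anchors at most $\rho$ strand pieces of $e$, which gives at most $(r+1)\rho$ pairs;
\item any other member of a strand piece has a child that drops $e$, and it plays this role in one strand piece of $e$, which gives at most $r$ pairs.
\end{itemize}
So there are $\Oh(r\rho)$ pairs on each positive level. In particular, $e$ has $\Oh(r\rho L)$ pieces. By Lemma~\ref{lem:levels}(i), the path chosen for a member of level $i$ has length less than $2^i$. The path chosen for a point is empty. Therefore
\[
\sum_f\ell(f)\,\load(f)=\sum_Qc(Q)\,\ell(\Gamma(Q))\le\Oh(r\rho)\sum_ec(e)\left(L\,\ell(e)+2^{\lambda(e)}\right),
\]
and Lemma~\ref{lem:levels}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The model has $N^{\Oh(1)}$ pieces, so all loads are $N^{\Oh(1)}$. Use the construction as the oracle of Lemma~\ref{lem:mw}. By Claim~\ref{cl:load}, we obtain $N^{\Oh(1)}$ models whose average value at any $X$ is $\Oh(r\rho\log N)\cdot\cut(X)$. Claims~\ref{cl:dom} and~\ref{cl:width} give the lower bound and the width. The two variants of Lemma~\ref{lem:local} give the two sets of parameters.
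\end{proof}

\section{Bisection}\label{sec:bis}

\subsection{Dynamic programming}

On a model of width $w$, a set $X$ of prescribed size that minimizes $M(X)$ can be found in time $2^{\Oh(w)}$ times a polynomial. This is the usual dynamic programming on a tree decomposition. A state records the colours of the main nodes in a bag, whether each piece in the bag is black, white or paid for, and the total size of the black points processed so far.

The next lemma avoids the exponential dependence on the width, at a polynomial loss in the ratio.

\begin{lemma}\label{lem:threshold}
Let $M$ be a tree model of size and total cost $N^{\Oh(1)}$, with height $\Oh(\log N)$, width at most $w$ and depth $D\ge2$. Given an attainable size $s$, one can find in time $N^{\Oh(1)}$ a set $X$ with $\mu(X)=s$ and
\[
M(X)\le wD^2\min_{\mu(X')=s}M(X').
\]
\end{lemma}
\begin{proof}
Let $C$ be the total cost of the pieces. A \emph{threshold function} $\theta$ assigns to each node of $T$ either $0$ or a power $D^j\le DC$ with $j\geq 0$, and it does not increase from a node to its children. A piece is \emph{paid} if its cost is at most the threshold of its site. A \emph{threshold solution} consists of a threshold function and a colouring of the main nodes in which all unpaid pieces are monochromatic. Its \emph{value} is the total cost of the paid pieces. This is at least $M(X)$, where $X$ is the set of black leaves.

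Take any colouring whose bichromatic pieces have total cost $k$. Let $o(t)$ be the total cost of those bichromatic pieces whose sites are descendants of $t$. Let $\theta(t)$ be $o(t)$ rounded up to a power of $D$, with $\theta(t)=0$ if $o(t)=0$. This is a threshold function, and it pays for every bichromatic piece. Each piece is counted in $o(t)$ for at most $D$ nodes $t$, so the value is at most
\[
\sum_tw\,\theta(t)\le wD\sum_to(t)\le wD^2k.
\]
It therefore suffices to find a threshold solution of least value with $\mu(X)=s$.

The \emph{state} of a node $t$ consists of the thresholds of all nodes, and the colours of all main nodes, on the path from the root to $t$. There are $2^{\Oh(\log N)}$ choices of colours. There are $J\le\log_DC+3$ possible thresholds, and a non-increasing sequence is determined by how often each of them occurs. So there are at most $(D+1)^J\le(CD^3)^2$ choices of thresholds. Each node thus has $N^{\Oh(1)}$ states.

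A piece is monochromatic exactly when each of its members has the colour of its anchor. If $t$ is a member other than the anchor, then both the site and the anchor are ancestors of $t$. Hence the state of $t$ determines whether the piece is paid and whether $t$ agrees with the anchor. We forbid the states in which $t$ disagrees with the anchor of an unpaid piece. The state also determines the cost of the paid pieces with site $t$.

For every node $t$, allowed state and size $s'$, we compute the least cost of paid pieces with sites in the subtree of $t$, subject to the black leaves of that subtree having total size $s'$. Once the state of $t$ is fixed, its children are independent. For each child we minimize over the states that extend the state of $t$, and we combine the children by $(\min,+)$-convolution over the sizes. The roots are combined in the same way.
\end{proof}

\subsection{Arbitrary costs}

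\begin{theorem}\label{thm:hyper}
Let $H$ be an $h$-free hypergraph with non-negative rational costs, and let $s$ be an attainable size. The minimum of $\cut(X)$ subject to $\mu(X)=s$ can be approximated with the ratios and running times of Theorem~\ref{thm:approx}. The same holds for the minimum of $\kappa(X)$ subject to $\mu(X)=s$, in an $h$-free graph with vertex costs and polynomially bounded vertex sizes.
\end{theorem}
\begin{proof}
Suppose first that the costs are integers between $1$ and $U=3n^3$. Apply Theorem~\ref{thm:main}. For an optimal set $X^*$, some model has $M_j(X^*)\le\alpha\cdot\cut(X^*)$, and every model dominates $\cut$. So we optimize in every model and return the best set. In variant (a) we optimize exactly. In variant (b) we use Lemma~\ref{lem:threshold}, and the ratio is $\alpha wD^2=h^{\Oh(1)}\log^6n$. Denote the resulting ratio by $\alpha'$.

For general costs, let $k$ be the optimum, and guess the largest cost $\gamma$ of a net cut by $X^*$, with $\gamma=0$ if there is none. Then $\gamma\le k\le n\gamma$. Delete all nets of cost at most $\gamma$, and solve a subset sum problem on the sizes of the components. This gives a solution of cost at most $n\gamma$, which suffices if $\gamma=0$ or $\alpha'\ge n$.

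Otherwise, use the costs $c'(e)=\min(\lfloor nc(e)/\gamma\rfloor+1,\,U)$. The new cost of $X^*$ is at most $2nk/\gamma\le2n^2$. The algorithm finds a solution of new cost at most $2\alpha'nk/\gamma<U$. This solution cuts no net whose cost was capped, so its original cost is at most $2\alpha'k$.

If $h$ is unknown, we run variant (b) for every $h$, abandon the runs in which some step fails or exceeds its stated bound, and keep the best solution. The statement for graphs follows from Lemma~\ref{lem:translate}, with size $0$ given to the points in $E(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Use unit costs and sizes, with $s=\lfloor n/2\rfloor$. If $(A^*,S^*,B^*)$ is an optimal bisection, then some set $X$ of size $s$ satisfies $A^*\subseteq X\subseteq A^*\cup S^*$, and so $\kappa(X)\le|S^*|$.

Conversely, let $X$ and a cover $S$ be returned by Theorem~\ref{thm:hyper}. Put $A=X\setminus S$ and $B=V(G)\setminus(X\cup S)$. Their sizes differ by at most $|S|+(n\bmod2)$. Move the excess vertices from the larger side into $S$. Since $|S^*|\ge n\bmod2$, the ratio grows by a factor of at most $3$.
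\end{proof}

\section{Parameterized variant}\label{sec:fpt}

We prove Theorem~\ref{thm:fpt} in a weighted form. Vertices have positive integer costs and polynomially bounded sizes. A labelling of the vertices by $A$, $S$ and $B$ is \emph{valid} if no edge joins $A$ to $B$ and $c(S)\le k$.

\begin{theorem}\label{thm:fptw}
Given an $h$-free graph and an integer $k$, one can compute in time $f(k,h)\,n^{\Oh(1)}$ all triples $(\mu(A),\mu(B),c(S))$ attained by valid labellings.
\end{theorem}

We use two known results. For a rooted tree decomposition, $\beta(t)$ denotes the bag at $t$, $\sigma(t)$ its intersection with the parent bag, and $\gamma(t)$ the union of the bags in the subtree of $t$.

\begin{lemma}[{\cite[Theorem 3.1]{clpps}}]\label{lem:unbr}
For a connected graph $G$, one can compute in time $2^{\Oh(k^2)}n^{\Oh(1)}$ a rooted tree decomposition with at most $n$ nodes such that, for some $q=2^{\Oh(k)}$ and every node $t$:
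\begin{enumerate}[(i)]
\item the set $\gamma(t)\setminus\sigma(t)$ is connected, its neighbourhood is $\sigma(t)$, and $|\sigma(t)|\le q$;
\item for every separation $(X,Y)$ of $G[\gamma(t)]$ of order at most $k$, one of $X\setminus Y$ and $Y\setminus X$ contains at most $q$ vertices of $\beta(t)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{dvorak,nodm}]\label{lem:colouring}
Fix a function $\phi$. Let $J$ be a graph such that, for every $b$, each simple graph $F$ that has a subdivision in $J$ with paths of length at most $b$ satisfies $|E(F)|\le\phi(b)|V(F)|$. Then for every $p$ one can colour $V(J)$ so that any $p$ colour classes induce a graph of treedepth at most $p$. The number of colours depends only on $\phi$ and $p$, and the running time is a function of $\phi$ and $p$ times a polynomial in $|V(J)|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fptw}]
Components can be combined by adding their triples, so assume that $G$ is connected and apply Lemma~\ref{lem:unbr}. For every node $t$ and every labelling of $\sigma(t)$, we compute the triples attained on $\gamma(t)\setminus\sigma(t)$ by valid extensions to $G[\gamma(t)]$. We proceed from the leaves upwards.

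Let $J$ be obtained from $G[\beta(t)]$ by turning $\sigma(t')$ into a clique for each child $t'$. Assign each added edge to one child that created it. Consider a subdivision of a graph $F$ in $J$, with paths of length at most $b$. Two paths \emph{conflict} if they use edges assigned to the same child. Each path conflicts with at most $bq^2$ others, so some family of at least $|E(F)|/(bq^2+1)$ paths has no conflicts. In these paths, replace each added edge by a path through the set $\gamma(t')\setminus\sigma(t')$ of its child, and shorten the resulting walks to paths. This gives a subdivision in $G$. By Lemma~\ref{lem:density}, Lemma~\ref{lem:colouring} applies to $J$ with $\phi(b)=(bq^2+1)\delta$. We use it with $p=q+k$.

By Lemma~\ref{lem:unbr}(ii), every valid labelling gives the same label, $A$ or $B$, to all but at most $p$ vertices of $\beta(t)$. Guess this label and at most $p$ colour classes containing the exceptions, and let $R$ be the union of these classes. The labels on $\beta(t)\setminus R$ are now fixed, and $J[R]$ has treedepth at most $p$.

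For each child $t'$, the set $\sigma(t')\cap R$ is a clique, so it lies in one bag of a tree decomposition of $J[R]$. Attach the table of $t'$ at that bag. Dynamic programming over $J[R]$ now finds all attainable triples. Its states are a labelling of a bag together with a triple. It respects the prescribed labels on $\sigma(t)$, checks the edges of $G[\beta(t)]$, adds the triples offered by the children, and discards total cost above $k$. The union of the results over all guesses is the table of $t$.
\end{proof}

If separator vertices may also be counted towards a side, the same proof decides whether $\kappa(X)\le k$ for some $X$ of prescribed size. One only splits the label $S$ into two.

We turn to hardness. In \mpu{} we are given a family of $m$ sets, and we must choose $p$ of them with the smallest union. Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{cdm} approximate it within $\Oh(m^{1/4+\varepsilon})$, and show that the exponent is optimal under a hypergraph version of the Dense versus Random conjecture.

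\begin{proposition}\label{prop:hard}
Let $\mathcal G$ be a subgraph-closed class. Suppose that for every $h$, a subdivision of $K_h$ belonging to $\mathcal G$ can be constructed in time $h^{\Oh(1)}$. Then minimizing $\kappa(X)$ subject to $\mu(X)=s$ on graphs from $\mathcal G$, with polynomially bounded positive integer costs and polynomially bounded sizes, is at least as hard to approximate as \mpu. It is also W[1]-hard when parameterized by the cost.
\end{proposition}
\begin{proof}
Take the incidence graph of the set family, and add a vertex $v_0$ adjacent to all elements. By assumption, we can construct a subdivision of this graph in $\mathcal G$. Give size $1$ to the sets, size $m+1$ to $v_0$, and size $0$ to all other vertices. Give cost $1$ to the elements. Give all other vertices a cost larger than the number of elements.

A set $X$ of size $p$ contains exactly $p$ set vertices and avoids $v_0$. A cheapest separator between these set vertices and $v_0$ is the union of the corresponding sets. So the two problems have the same optimum, and solutions translate without loss. If the family consists of the edges of a graph and $p=\binom k2$, then the optimum is at most $k$ exactly when that graph has a clique on $k$ vertices.
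\end{proof}

\section{Oblivious routing}\label{sec:routing}

An \emph{oblivious routing} fixes, for every pair of distinct vertices, a distribution on the paths between them. The \emph{vertex congestion} of a multicommodity flow is the largest amount of flow through one vertex, counting the ends of paths. The routing is \emph{$\alpha$-competitive} if it routes with vertex congestion at most $\alpha$ every demand that can be routed with vertex congestion $1$. Hajiaghayi et al.~\cite{hklr} proved polynomial lower bounds for general networks with vertex capacities. We consider unit capacities.

\begin{theorem}\label{thm:routing}
For every connected $h$-free graph one can compute in polynomial time an oblivious routing that is $h^{\Oh(h)}\log n$-competitive for vertex congestion.
\end{theorem}
\begin{proof}
We work in $H_G$ with unit costs. The nets on a walk between two points of $V(G)$ form a walk in $G$. Call a demand \emph{feasible} if it can be routed with congestion $1$. For a feasible demand and any set $F$ of nets, the total demand between points separated by deleting $F$ is at most $|F|$.

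Given lengths, we construct one walk for each pair of points, and a function $\load$ that bounds the resulting flow through each net for all feasible demands. Take the clusters and the sets $K(C)$ from Section~\ref{ssec:model}, in variant (a). Let each cluster inherit its representative from one of its children.

Consider a cluster $C$ whose parent $P$ has at least two children. Call $C$ \emph{heavy} if it drops a net, and \emph{light} otherwise. Since $P$ is connected, $\partial C$ contains a net whose home is $P$. So for light $C$ the list $K(C)\setminus K(P)$ is non-empty. Its last net, in the order used for $T_P$, is the \emph{gate} of $C$. Light siblings with the same set $\partial C$ form a \emph{class}.

A class under $P$ with gate $e$ is determined by a strand of $e$ and a subset of $K(P)$. Moreover, $P$ drops $e$ or is its home. Hence $e$ is the gate of at most $(r+1)\rho2^h$ classes on each level.

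To route between two points, walk upwards from both to the lowest cluster containing them. If $C$ is an only child, the step from $C$ to its parent $P$ is empty. If $C$ is heavy, the step is a shortest path from $\rep(C)$ to $\rep(P)$. If $C$ is light, the step goes from $\rep(C)$ to the gate within the body of $C$, and then follows a shortest path from the gate to $\rep(P)$, fixed for the class. There is one exception: if the last two clusters belong to the same class, then both walks stop at its gate.

Let the demand be feasible, and let $P$ have level $i$. We define $\load$ as the sum of the following bounds.
\begin{itemize}
\item The step of a heavy cluster $C$ has length less than $2^i$ and carries at most $|\partial C|$. This is at most $h$ times the number of nets dropped by $C$, and all of these have level at least $i$.
\item Every demand that uses a step of a class is separated by deleting the common set $\partial C$. These demands total less than $h$. So the class puts load at most $h$ on its gate $e$ and on a further path of length less than $2^i$, where $i\le\lambda(e)$.
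\item The paths within light clusters put load at most $h$ on each net for each level.
\end{itemize}
By~\eqref{eq:keep}, the bound on the number of classes, and Lemma~\ref{lem:levels},
\[
\sum_f\ell(f)\,\load(f)\le h^{\Oh(h)}\sum_e\left(L\,\ell(e)+2^{\lambda(e)}\right)\le h^{\Oh(h)}\log n\cdot W.
\]
The loads are polynomially bounded. Lemma~\ref{lem:mw} gives polynomially many systems of walks with average load $h^{\Oh(h)}\log n$ on every net. We choose one of them uniformly and shorten its walks to paths.
\end{proof}

\section{Conclusions}\label{sec:conc}

In the absence of large clique subdivisions, vertex cuts share the main algorithmic properties of edge cuts: a logarithmic approximation for bisection, a parameterized algorithm, and logarithmic oblivious routing. The approximation guarantee degrades only polynomially with the order of the largest clique subdivision. All of Section~\ref{sec:dec} uses the excluded subdivision only through Lemmas~\ref{lem:pair} and~\ref{lem:sparse}. We leave the following questions open.

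\begin{enumerate}[(a)]
\item Can the two parts of Theorem~\ref{thm:approx} be combined into a ratio of $h^{\Oh(1)}\log n$ in polynomial time? We have not optimized the exponent of $h$, and its true value is unknown to us.
\item Can the running time in Theorem~\ref{thm:fpt} be improved to $(kh)^{\Oh(k)}n^{\Oh(1)}$? Such a bound would interpolate between the sparse case and brute force on general graphs.
\item Cliques and line graphs have easy vertex cuts although they may contain large clique subdivisions. Which hereditary classes admit a decomposition as in Theorem~\ref{thm:dec}?
\end{enumerate}

\end{document}
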